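\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rems}[Thm]{Remarks}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Lift}{Lift}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Self-adjoint extensions in $K$-homology]{The $K$-homology classes of the self-adjoint extensions of a symmetric operator}
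\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T$ be a symmetric operator satisfying the axioms of an unbounded Fredholm module over a $C^*$-algebra $A$, except self-adjointness. Bettaieb, Matthey and Valette asserted that all self-adjoint extensions of $T$ define the same $K$-homology class, and Forsyth, Mesland and Rennie disproved this. We determine exactly which classes arise. For finite deficiency indices we do so for every separable $A$. For arbitrary deficiency indices and $A$ unital and nuclear, the classes in odd degree are precisely the lifts to $A$ of the class that $T$ defines away from its boundary. In even degree the same holds, for balanced operators, up to explicit inequalities. For a first-order elliptic operator on a compact manifold of dimension at least two, it follows that the boundary class of Baum, Douglas and Taylor is the only obstruction, and that every lift comes from a self-adjoint boundary condition.
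\end{abstract}

\maketitle

\part{Introduction}

\section{Statement of the main results}

An unbounded Fredholm module $(H,\pi,D)$ has a $K$-homology class because, by the theorem of Baaj and Julg \cite{BJ}, $(H,\pi,D(1+D^2)^{-1/2})$ is a Fredholm module. In the presence of a boundary one is given only a symmetric operator $T$. We ask which classes the self-adjoint extensions of $T$ produce.

\begin{Def}
A \emph{symmetric cycle of degree $d\in\{0,1\}$} over a separable $C^*$-algebra $A$ consists of a representation $\pi$ of $A$ on a separable Hilbert space $H$ and a densely defined closed symmetric operator $T$ such that:
\begin{itemize}
\item[(i)] $\pi(a)(1+T^*T)^{-1}$ is compact for all $a\in A$;
\item[(ii)] the algebra $\cA$ of those $a$ for which $\pi(a)$ and $\pi(a^*)$ preserve $\dom T$ and have bounded commutators with $T$ is dense in $A$.
\end{itemize}
If $d=0$, then $H=H^+\oplus H^-$ is graded, $\pi$ is even and $T$ is odd. A self-adjoint extension $D$ of $T$ on $H$, odd if $d=0$, is \emph{admissible} if $(H,\pi,D(1+D^2)^{-1/2})$ is a Fredholm module. We write $\Cl(T)\subseteq K^d(A)$ for the set of classes $[D]$ of admissible extensions.
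\end{Def}

The main theorem of Bettaieb, Matthey and Valette \cite[Thm.~1.2]{BMV} asserts that, for equal and finite deficiency indices, every extension is admissible and $\Cl(T)$ is a point. Their Theorem~6.2 asserts the same for infinite indices. Forsyth, Mesland and Rennie \cite{FMR} showed that both statements are false. They also showed that the commutator condition of \cite{BMV}, which omits invariance of the domain, is too weak even for self-adjoint $T$. This explains the form of (ii).

What is known in general is a constraint on $\Cl(T)$. The algebra $\cA$ preserves $\dom T^*$, so it has a representation $\rho$ on the \emph{boundary space} $\cN=\dom T^*/\dom T$. Put
$$
\cI=\{a\in\cA\mid \rho(a)\text{ has finite rank}\},\qquad J=\overline{\Ker\rho},\qquad I=\overline{\cI}.
$$
Then $J\subseteq I$ are ideals of $A$. By work of Baum, Douglas and Taylor \cite{BDT} and Hilsum \cite{Hil}, $T$ has a class $[T]\in K^d(J)$, and every element of $\Cl(T)$ restricts to it. The resulting obstruction is developed in \cite{FGMR,Fr}. We show that, apart from some inequalities in even degree, there is no other constraint.

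The inequalities come from the part of the boundary that has finite multiplicity. In Section~\ref{s-class} we show that $I/J\cong\bigoplus_k\cK(V_k)$, so that $K^0(I/J)=\prod_k\bbZ$. For $d=0$ we define there the finite multiplicity $m_k$ of $V_k$ in the even part $\cN^+$. Let $q\colon I\to I/J$ be the quotient map. Let $D_{\min}$ be the odd self-adjoint extension that coincides with $T$ on $H^+$; it has a class in $K^0(I)$. Define
\begin{align*}
\Lift(T)&=\{x\in K^1(A)\mid x|_J=[T]\} &&(d=1),\\
\Lift(T)&=\{x\in K^0(A)\mid x|_I=[D_{\min}]+q^*(n_k)_k\text{ for some }0\le n_k\le m_k\} &&(d=0).
\end{align*}
If $I=J$, the second set is also the set of all lifts of $[T]$.

\begin{Thm}\label{thm-finite}
Let $(H,\pi,T)$ be a symmetric cycle with equal and finite deficiency indices. Then $\Cl(T)=\Lift(T)$. Each of these classes comes from an extension that is an unbounded Fredholm module in the sense of Baaj and Julg. If $d=1$, there is at most one such class.
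\end{Thm}

For instance, take $A=C[0,1]$ and minimal domains. For $T=-i\,d/dx$, no extension is admissible. For the graded operator with components $\pm d/dx$, one gets $\Cl(T)=\{-1,0,1\}\subseteq\bbZ=K^0(A)$.

Our principal result removes the assumption on the deficiency indices. Call a cycle of degree $0$ \emph{balanced} if, for each $a\in A$, the restriction of $\pi(a)$ to $H^+\cap\Ker T^*$ is compact exactly when its restriction to $H^-\cap\Ker T^*$ is.

\begin{Thm}\label{thm-main}
Let $(H,\pi,T)$ be a symmetric cycle, balanced if $d=0$, with $A$ and $\pi$ unital. Suppose that $A\to A/I$ has a contractive completely positive section, as it does when $A$ is nuclear. Then
$$\Cl(T)=\Lift(T).$$
\end{Thm}

So in odd degree an admissible extension exists if and only if $[T]$ lifts to $A$. Its class is then independent of the extension if and only if $K^1(A)\to K^1(J)$ is injective. No stabilization is involved: the extensions act on $H$ itself. Unlike in Theorem~\ref{thm-finite}, we do not claim that their domains are invariant under a dense subalgebra. Neither ``unital'' nor ``balanced'' can be deleted (Remarks~\ref{rem-sharp}). We do not know whether the section is needed.

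The paper is arranged as follows. Section~\ref{s-appl} describes the application to manifolds. Sections~\ref{s-class} and~\ref{s-finite} treat the ideal $I$ and prove Theorem~\ref{thm-finite}. For Theorem~\ref{thm-main} we first allow extensions on a larger space $H\oplus H'$. Section~\ref{s-absorb} shows that $H'$ can be absorbed into $\Ker T^*$ without changing the class. Section~\ref{s-glue} constructs the required extensions on $H\oplus H'$ by a convexity argument, and Section~\ref{s-proof} completes the proof.

\section{Description of the application to manifolds with boundary}\label{s-appl}

Let $M$ be a compact smooth manifold with boundary, of dimension $n\ge2$. Consider a formally self-adjoint first-order differential operator on a Hermitian bundle over $M$, smooth and elliptic up to the boundary, and either graded ($d=0$) or ungraded ($d=1$). Let $T$ be its minimal closure.

\begin{Cor}\label{cor-mfld}
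The classes in $K_d(M)$ of the admissible extensions of $T$ are exactly the preimages of $[T]\in K_d(M,\partial M)$. In particular, an admissible extension exists if and only if $\partial[T]=0$ in $K_{d-1}(\partial M)$.
\end{Cor}

The necessity of $\partial[T]=0$ goes back to \cite{BDT}. Engel and Lyko \cite{EL} show that local, regular, self-adjoint boundary conditions give classes in $K_d(M)$ which depend on the condition. Gong \cite{Go} treats a conjecture of Baum and Douglas, that $\partial[T]=0$ yields an elliptic boundary condition, for $d=0$ and $n\ne4,5,6,7$. That is a different notion of boundary condition; ours are abstract and need not be pseudodifferential. Finally, Wang \cite{Wa} proves that a symmetric operator with equal deficiency indices and compactly embedded domain has a self-adjoint extension with compact resolvent. This is the case $A=\bbC$, $d=1$ of Theorem~\ref{thm-main}.

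\part{Boundaries of finite multiplicity}

\section{Construction of the classes $[T]$ and $[T_L]$}\label{s-class}

We drop $\pi$ from the notation, give domains their graph norms, and write $X\equiv Y$ when $X-Y$ is compact. Operators on a subspace are extended by zero when needed. Bounded transforms are formed with $\chi=\frac2\pi\arctan$, which changes neither admissibility nor classes. A \emph{symmetry} is a self-adjoint unitary.

Besides homotopy invariance and countable additivity, we use three standard facts about an ideal $C$ of a separable $C^*$-algebra $B$; see \cite[\S\S17--19]{Bla} and \cite[Chaps.~5, 8]{HR}.
\begin{itemize}
\item[(K1)] If $B\to B/C$ has a contractive completely positive section, for instance if $B/C$ is nuclear, then $K^d(B/C)\to K^d(B)\to K^d(C)$ is exact.
\item[(K2)] A Fredholm module with zero class becomes operator homotopic to a degenerate one after a degenerate module is added.
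\item[(K3)] In any separable representation of $B$, an operator commuting with $C$ modulo compacts is the sum of one commuting with $B$ modulo compacts and one whose products with $C$ are compact (excision).
\end{itemize}

\begin{Lem}\label{lem-comm}
Let $D_1,D_2$ be self-adjoint and $X$ bounded, with $X\dom D_1\subseteq\dom D_2$ and $W=D_2X-XD_1$ bounded. Then
\begin{gather}
\chi(D_2)X-X\chi(D_1)=-\frac1\pi\sum_\pm\int_1^\infty(D_2\pm it)^{-1}W(D_1\pm it)^{-1}\,dt,\label{eq-int}\\
(t^2+D_2^2)^{1/2}X(t^2+D_1^2)^{-1/2}=X+O(1/t)\qquad(t\to\infty),\label{eq-large}
\end{gather}
both in norm.
\end{Lem}

\begin{proof}
The first formula follows from $\chi(x)=\frac1\pi\int_1^\infty\sum_\pm(x\pm it)^{-1}dt$. For the second, write $(t^2+D_j^2)^{1/2}=g(D_j/t)(D_j+it)$ with $g(x)=(1+x^2)^{1/2}/(x+i)$. Here $|g|=1$ and $g'$ has integrable Fourier transform. Since $\|e^{irD_2}X-Xe^{irD_1}\|\le|r|\,\|W\|$, we get $g(D_2/t)X-Xg(D_1/t)=O(1/t)$, which gives \eqref{eq-large}.
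\end{proof}

A \emph{Naimark extension} of $T$ is a self-adjoint $D\supseteq T$ on a separable space $H\oplus H'$. With $P$ the projection onto $H$, put
$$F_D=P\chi(D)|_H,\qquad G_D=P(1+D^2)^{-1}|_H .$$
An example is the \emph{double} $\left(\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right)$ on $H\oplus H$, with $H$ embedded diagonally.

An element of $\cI$ maps a closed subspace of finite codimension of $\dom T^*$ boundedly into $\dom T$. By (i) and the density of $A\cI$ in $I$, each $b\in I$ is compact from $\dom T^*$ to $H$. For a Naimark extension we have $PD\subseteq T^*P$. Hence $bP(D\pm i)^{-1}$ and $(D\pm i)^{-1}b$ are compact for $b\in I$.

The next lemma is the argument of \cite{BDT,Hil}, adapted to Naimark extensions.

\begin{Lem}\label{lem-local}
Let $T_1\supseteq T$ be closed and symmetric. Let $\mathcal B\subseteq\cI$ be a $*$-algebra with $\mathcal B\dom T_1^*\subseteq\dom T_1$, and let $B$ be its closure. For all Naimark extensions $D,D'$ of $T_1$, the operator $F_D$ defines a Fredholm module over $B$, and $(F_D-F_{D'})B$ consists of compact operators.
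\end{Lem}

\begin{proof}
Let $a,b\in\mathcal B$. The operator $aP$ maps $\dom D'$ into $\dom D$, so \eqref{eq-int} gives $\chi(D)ab\equiv aF_{D'}b$. Taking adjoints, $F_Dab\equiv aF_{D'}b\equiv abF_D$. Also $(1-P)\chi(D)ab\equiv0$, so $(1-F_D^2)ab\equiv P(1-\chi(D)^2)ab\equiv0$. Products $ab$ are dense in $B$.
\end{proof}

Thus $T_1$ has a class in $K^d(B)$; if $d=0$ we take $T_1$ and $D$ odd. For $\mathcal B=\Ker\rho$ and $T_1=T$ this is $[T]\in K^d(J)$. For $\mathcal B=\cI$ and $T_1=D_{\min}$ it is $[D_{\min}]\in K^0(I)$.

The form $\omega(\xi,\eta)=i(\langle T^*\xi,\eta\rangle-\langle\xi,T^*\eta\rangle)$ is a perfect Hermitian pairing on $\cN$, and $\rho(a^*)$ is the $\omega$-adjoint of $\rho(a)$. This makes $\rho(\cI)$ a $*$-algebra. Closed symmetric extensions of $T$ correspond to closed isotropic subspaces of $\cN$, and self-adjoint ones to \emph{Lagrangians}, that is, subspaces equal to their $\omega$-orthogonal.

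\begin{Lem}\label{lem-units}
One has $I/J\cong\bigoplus_k\cK(V_k)$. There are self-adjoint idempotents $\epsilon_k\in\rho(\cI)$ and elements $x_{kj}\in\rho(\cI)\epsilon_k$, with $x_{k1}=\epsilon_k$ and $x_{kj}^*x_{k'j'}=\delta_{kk'}\delta_{jj'}\epsilon_k$, such that the $x_{kj}x_{kj'}^*$ lift a complete system of matrix units of $I/J$.
\end{Lem}

\begin{proof}
For $a\in\cI$, the space $\rho(a\cI a^*)$ is finite-dimensional, hence so is $q(aIa^*)$. So $I/J$ has dense socle. It is therefore a direct sum of algebras $\cK(V_k)$, and $q(\cI)$ consists of finite rank operators. Being dense and closed under polynomials, $q(\cI)$ contains a rank one projection $p_k$ in each summand. The Gram--Schmidt process gives an orthonormal basis $u_{k1}=p_k,u_{k2},\dots$ of $\cK(V_k)p_k\cong V_k$ inside $q(\cI)$.

For $b\in\cA$ we have $\|\rho(b^n)\|\le\|b\|^n+n\|b\|^{n-1}\|[T,b]\|$. So the spectral radius of $\rho(b)$ is at most the norm of $b$ in $A/J$. In particular the kernel of $\rho(\cI)\to I/J$ consists of nilpotents.

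We lift the $u_{kj}$ one at a time, taking $u_{k1}$ before the other $u_{kj}$. Let $E$ be the sum of the $xx^*$ over the lifts already chosen. To lift $p_k$, take a self-adjoint lift $y=(1-E)y(1-E)$. Since $y^2-y$ is nilpotent, some real polynomial in $y$ without constant term is an idempotent lift $\epsilon_k$. To lift $u_{kj}$, take a lift $y=(1-E)y\epsilon_k$. Since $y^*y-\epsilon_k$ is nilpotent, we can put $x_{kj}=y(y^*y)^{-1/2}$, using the binomial series in $\epsilon_k\rho(\cI)\epsilon_k$.
\end{proof}

The space $\cN_k=\epsilon_k\cN$ is finite-dimensional and $\omega$ is non-degenerate on it. If $d=0$, we set $m_k=\dim\cN_k^+$. In that case $\omega$ pairs $\cN_k^+$ with $\cN_k^-$, and every subspace of $\cN_k^+$ is the even part of a unique graded Lagrangian of $\cN_k$.

Let $L=(L_k)$ be a family of Lagrangians $L_k\subseteq\cN_k$, graded if $d=0$. The closure of $\sum x_{kj}L_k$ is isotropic, so it defines a symmetric extension $T_L$. Let $\cI_0$ be the $*$-algebra of those $a\in\cI$ with $\rho(a)$ in the span of the $x_{kj}x_{kj'}^*$. It is dense in $I$. If $\eta$ is orthogonal to $\sum x_{kj}L_k$, then $x_{kj}^*\eta\in L_k$. Hence $\cI_0\dom T_L^*\subseteq\dom T_L$, and Lemma~\ref{lem-local} gives a class $[T_L]\in K^d(I)$, which restricts to $[T]$.

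We also need a familiar use of Stinespring's theorem.

\begin{Lem}\label{lem-stine}
Let $C$ be an ideal of $B$, and let $\sigma\colon B\to B$ be the quotient map onto $B/C$ followed by a contractive completely positive section. Let $\pi$ be a representation of $B$ on $E$, and let $\pi_\sigma$, on $E_\sigma\supseteq E$, be the minimal Stinespring dilation of $\pi\circ\sigma$. Then $\pi_\sigma(C)=0$. If $Y$ takes values in $E$ and $\pi(C)Y$ consists of compact operators, then $\pi_\sigma(b)Y\equiv\pi(b)Y$ for all $b\in B$.
\end{Lem}

\begin{proof}
The first claim holds because $\pi\circ\sigma$ factors through $B/C$. For $X=(\pi_\sigma(b)-\pi(b))Y$ we have $X^*X=Y^*\pi(c)Y$, where $c=\sigma(b^*b)-\sigma(b^*)b-b^*\sigma(b)+b^*b\in C$.
\end{proof}

Recall that $\pi_\sigma$ is unital if $\pi$ and $\sigma$ are, and that the commutant of $\pi(B)$ extends $*$-homomorphically into that of $\pi_\sigma(B)$.

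\section{Proof of Theorem \ref{thm-finite}}\label{s-finite}

The two propositions below hold for arbitrary deficiency indices.

\begin{Prop}\label{prop-odd}
Let $d=1$, and let $y\in K^1(I)$ restrict to $[T]$. Then every $\cN_k$ contains a Lagrangian, and $y=[T_L]$ for every family $L$.
\end{Prop}

\begin{proof}
Fix $k$, and let $s$ be the signature of $\omega$ on $\cN_k$. Take $h=h^*\in\cI$ with $\rho(h)=\epsilon_k$, and put $e=\sin^2(\pi h/2)$. Then $0\le e\le1$ and $\rho(e)=\epsilon_k$. The homomorphism $\varphi\colon C_0(0,1]\to I$, $f\mapsto f(e)$, maps $C_0(0,1)$ into $J$. As $K^1(C_0(0,1])=0$, the existence of $y$ forces $\varphi^*[T]=0$ in $K^1(C_0(0,1))\cong\bbZ$.

Let $\partial$ be the minimal operator $\pm i\,d/dx$ on $L^2[0,1]$, whose class generates this group. Consider the cycle $T\oplus\partial^{\oplus|s|}$ over $C_0(0,1]$. A polynomial $f$ with $f(0)=0$ acts on its boundary space as $f(1)$ times an idempotent with range $\cN_k\oplus\bbC^{|s|}$. For the right choice of sign this range has signature zero, so it contains a Lagrangian. By Lemma~\ref{lem-local}, the corresponding symmetric extension has a class in $K^1(C_0(0,1])=0$ which restricts to $\varphi^*[T]+|s|\,[\partial]$. Hence $s=0$.

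Finally $K^1(I/J)=0$, so $K^1(I)\to K^1(J)$ is injective by (K1).
\end{proof}

\begin{Prop}\label{prop-even}
Let $d=0$, and let $D$ be an odd self-adjoint extension on $H$ that defines a Fredholm module over $I$. Then $[D]=[D_{\min}]+q^*(n_k)_k$ in $K^0(I)$, with $0\le n_k\le m_k$. Moreover $[T_L]=[D_{\min}]+q^*(\dim L_k^+)_k$ for every $L$.
\end{Prop}

\begin{proof}
For $t\ge1$, let $\Delta_D$ be the restriction of $(t^2+D^2)^{1/2}$ to $H^+$, and let $U_D=D\Delta_D^{-1}\colon H^+\to H^-$. Modulo operators whose products with $I$ are compact, $U_D$ is unitary and independent of $t$. The class $[D]-[D_{\min}]$ is represented by $U=U_{\min}^*U_D$ on $H^+$. By Lemma~\ref{lem-local}, $Y=U-1$ has compact products with $J$.

(1) Apply Lemma~\ref{lem-stine} to $J\subseteq I$, and let $\iota_\theta=(\cos\theta,\sin\theta)\colon H^+\to H^+\oplus H^+_\sigma$. The operator homotopy $1+\iota_\theta Y\iota_\theta^*$, $0\le\theta\le\pi/2$, shows that $[U]$ is the class of $1+Y$ on $H_\sigma^+$. This is a module over $I/J$, say of class $(n_k)_k$.

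Fix $k$, take $h$ as in the previous proof, and now put $e=\sin(\pi h/2)$ and $c=\cos(\pi h/2)$. They act on $\cN$ as $\epsilon_k$ and $1-\epsilon_k$. Since $\pi_\sigma(e)Y\pi_\sigma(e)\equiv eYe$, the operator $1+eYe$ is unitary modulo compacts, and
$$n_k=n_k(D)=\Index(1+eYe).$$

(2) The operator $C=\Delta_D\Delta_{\min}^{-1}$ is an isometry, and $U_DC=U_{\min}$. Hence $Z=c^2+eCe\equiv1+eY^*e$, so $Z$ is unitary modulo compacts and has index $-n_k$. By \eqref{eq-large},
$$(c\Delta_{\min}c+e\Delta_De)\,\Delta_{\min}^{-1}=Z+O(1/t).$$
The operator in parentheses is at least $t$ on $H^+\cap\dom T$, so the left side is injective. Taking $t$ large gives $n_k\ge0$.

(3) Suppose that the Lagrangian $\Lambda\subseteq\cN$ of $D$ is invariant under $\epsilon_k$. We claim that $n_k(D)=\dim\epsilon_k\Lambda^+$. The Lagrangian of $D_{\min}$ is $\cN^-$. Let $D'$ be the extension with Lagrangian $\epsilon_k\Lambda\oplus(1-\epsilon_k)\cN^-$. Then $C'=\Delta_{D'}\Delta_{\min}^{-1}$ is an isometry whose cokernel has dimension $\dim\epsilon_k\Lambda^+$. Now $e$ maps $\dom D$ and $\dom D'$ into $\dom D'$, and $c$ maps $\dom D'$ into $\dom D_{\min}$. So \eqref{eq-large} gives, up to $O(1/t)$,
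$$eC\approx\Delta_{D'}e\Delta_{\min}^{-1}\approx eC'\approx C'e,\qquad cC'\approx c.$$
Thus $C'=(c^2+e^2)C'\approx Z$, and the claim follows. Applied to an odd self-adjoint extension of $T_L$, it gives the formula for $[T_L]$. Applied to the extension $D_{\max}$ with Lagrangian $\cN^+$, it gives $n_k(D_{\max})=m_k$.

(4) Reversing the grading exchanges $D_{\min}$ and $D_{\max}$. So (2) also shows that $1+e(U_{\max}U_D^*-1)e$ has non-negative index. On the operators at hand, $V\mapsto\Index(1+e(V-1)e)$ is additive under products, because $e^2-e\in J$. It is invariant under conjugation by $U_D$, because $\Index(1+XX')=\Index(1+X'X)$. Hence this non-negative index equals $n_k(D_{\max})-n_k(D)$, and $n_k\le m_k$.
\end{proof}

Together with Lemma~\ref{lem-local}, the two propositions show that, for every symmetric cycle,
\begin{equation}\label{eq-easy}
\Cl(T)\subseteq\Lift(T)=\{x\in K^d(A)\mid x|_I=[T_L]\text{ for some }L\}.
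\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
Here $I=A$, so every $x\in\Lift(T)$ is some $[T_L]$. The deficiency indices of $T_L$ are equal, so $T_L$ has a self-adjoint extension $D$ on $H$. If $d=0$ we take the odd one that agrees with $T_L$ on $H^+$. The dense algebra $\cI_0$ preserves $\dom D$ with bounded commutators, and $a(D+i)^{-1}$ is compact for $a\in A$. So $D$ is an unbounded Fredholm module, and its class is $x$. Uniqueness for $d=1$ is contained in Proposition~\ref{prop-odd}.
\end{proof}

\part{Arbitrary deficiency indices}

In this part the hypotheses of Theorem~\ref{thm-main} are in force. The completely positive section is used only in Section~\ref{s-proof}.

\section{Absorption of the exit space}\label{s-absorb}

\begin{Thm}\label{thm-absorb}
Let $D$ be a Naimark extension with compact resolvent on $H\oplus H'$. Let $\pi'$ be a unital representation of $A$ on $H'$ with $\pi'(I)=0$. If $(H\oplus H',\pi\oplus\pi',\chi(D))$ is a Fredholm module of degree $d$, then its class lies in $\Cl(T)$.
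\end{Thm}

That $\Ker T^*$ has room for prescribed spectral data is known from inverse spectral theory \cite{ABN}. Here we must also control the sign of the extension modulo compact operators. If $d=0$, all auxiliary operators in this section are chosen even.

\begin{Lem}\label{lem-voi}
There are isometries $v_k\colon H'\to\Ker T^*$ $(k\ge1)$ with mutually orthogonal ranges such that $\|av_k-v_k\pi'(a)\|\to0$ for all $a\in A$.
\end{Lem}

\begin{proof}
Let $P_0$ be the projection onto $\Ker T^*$. As $\dom T\to H$ is compact, there is a compact $B$ with $TB=1-P_0$. For $a\in\cA$ we have $P_0a(1-P_0)=-P_0[T,a]B$. So $P_0$ commutes with $A$ modulo compacts, and $I'=\{a\mid aP_0\equiv0\}$ is an ideal. On $\dom T^*$ we have $1-P_0=B^*T^*$. So $I'$ consists of the elements that are compact from $\dom T^*$ to $H$, and $I\subseteq I'$.

Conversely, let $a=a^*\in I'$, and take $b=b^*\in\cA$ with $\|a-b\|<\eps$. The algebra $\cA$ is closed under smooth functional calculus, since $\|[T,e^{irb}]\|\le|r|\,\|[T,b]\|$. Choose real smooth $f,g$ vanishing on $[-\eps,\eps]$, with $gf=f$ and $|f(x)-x|\le3\eps$. Then $y=g(b)\in\cA\cap I'$, so the form $\omega(y\xi,y\eta)$ is compact. That is, $\rho(y^2)$ is compact. It is the identity on the range of $\rho(f(b))$, so $f(b)\in\cI$. Hence $I'=I$.

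Thus $A/I$ embeds in the Calkin algebra of $\Ker T^*$. For a balanced cycle it embeds in that of each graded part, and we treat the parts separately. Voiculescu's theorem \cite{Voi,Arv} says that if a unital separable representation $\tau$ of a separable unital algebra of operators vanishes on its compact elements, then $xV\equiv V\tau(x)$ for some isometry $V$ and all $x$. Apply it to $P_0AP_0+\cK(\Ker T^*)$ and $\pi'\otimes1$. We obtain an isometry $V\colon H'\otimes\ell^2\to\Ker T^*$ with $aV\equiv V(\pi'(a)\otimes1)$. Put $v_k=V(\cdot\otimes\delta_k)$.
\end{proof}

The next estimate is of a kind used in relative perturbation theory \cite{Li}. We set $\sgn0=0$ and write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{Lem}\label{lem-hs}
Let $\Theta$ be bounded and invertible. Suppose that the self-adjoint operators $D$ and $D'=\Theta^{*-1}D\Theta^{-1}$ have orthonormal eigenbases $(e_j)$ and $(f_i)$, with eigenvalues $\lambda_j$ and $\mu_i$. Write $X_{ij}=\langle Xe_j,f_i\rangle$, and let $X=\Theta-1$, $Y=\Theta^{*-1}-1$. Then
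$$|(\sgn D'-\sgn D)_{ij}|\le2\,\frac{|\mu_i|\,|X_{ij}|+|\lambda_j|\,|Y_{ij}|}{|\mu_i|+|\lambda_j|},$$
where $0/0=0$. In particular $\sgn D'\equiv\sgn D$ if $X$ has finite rank.
\end{Lem}

\begin{proof}
From $D'\Theta=\Theta^{*-1}D$ we get $(\mu_i-\lambda_j)\langle e_j,f_i\rangle=\lambda_jY_{ij}-\mu_iX_{ij}$. The entry in question is $(\sgn\mu_i-\sgn\lambda_j)\langle e_j,f_i\rangle$. When the signs differ, $|\mu_i-\lambda_j|=|\mu_i|+|\lambda_j|$.
\end{proof}

Let $s$ be a finite rank operator on $H'$ with $0\le s\le\frac12$, and let $c=(1-s^2)^{1/2}$. On $v_kH'\oplus H'\cong H'\oplus H'$ put
$$
S_k=\begin{pmatrix}1&s\\0&c\end{pmatrix},\qquad
O_k=\begin{pmatrix}c&s\\-s&c\end{pmatrix},\qquad
\Theta_k=O_k^*S_k=\begin{pmatrix}c&0\\s&1\end{pmatrix}.
$$
Extend these three operators by the identity to $H\oplus H'$. The congruence by $S_k$ preserves extensions of $T$. On the sign it acts like the rotation $O_k$, with an error that is only quadratic in $s$.

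\begin{Lem}\label{lem-step}
Let $D$ be a Naimark extension with compact resolvent on $H\oplus H'$. Then so is $S_k^{*-1}DS_k^{-1}$. As $k\to\infty$, its conjugate $D'_k=\Theta_k^{*-1}D\Theta_k^{-1}$ by $O_k^*$ tends to $D$ in the norm resolvent sense, $\sgn D_k'\to\sgn D$ strongly, and
$$\limsup_k\|\sgn D'_k-\sgn D\|_2\le4\|s^2\|_2.$$
\end{Lem}

\begin{proof}
For $\xi\in\dom T$ we have $S_k\xi=\xi$ and $S_k^*T\xi=T\xi$, because $v_k^*T\xi=0$. So the new operator extends $T$.

Let $R=(D+i)^{-1}$ and $Q_k=\Theta_k^*\Theta_k-1=v_ks+sv_k^*$. Then $\|Q_k\|\le\frac12$ and
$$(D'_k+i)^{-1}=\Theta_k(1+iRQ_k)^{-1}R\,\Theta_k^*.$$
This is compact. It tends to $R$ in norm, since $\|RQ_kR\|\to0$ and $\Theta_k\to1$ strongly. Hence the signs converge strongly on $(\Ker D)^\perp$. They also converge on $\Ker D$, since $\Theta_k\Ker D=\Ker D_k'$.

In Lemma~\ref{lem-hs} we now have
$$X=v_k(c-1)v_k^*+sv_k^*,\qquad Y=v_k(c^{-1}-1)v_k^*-v_ksc^{-1}.$$
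In each, the first term has Hilbert--Schmidt norm at most $\|s^2\|_2$. It remains to show that the second terms contribute nothing in the limit.

Fix $r>0$. The weight $|\mu_i|/(|\mu_i|+|\lambda_j|)$ is at most $1/r$, unless $|\mu_i|>r$ or $|\lambda_j|\le r^2$. So the weighted entries of $sv_k^*$ have $\ell^2$-norm at most
$$\|s\|_2/r+\|1_{\{|D_k'|>r\}}\,s\|_2+\|sv_k^*\,1_{\{|D|\le r^2\}}\|_2.$$
Let $k\to\infty$. The last term tends to $0$, and the upper limit of the middle one is at most $\|1_{\{|D|>r-1\}}s\|_2$. Then let $r\to\infty$. The term $v_ksc^{-1}$ is treated in the same way, with $D$ and $D_k'$ exchanged, using $\|(D_k'+i)^{-1}v_ks\|_2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-absorb}]
Write $a'=\pi'(a)$ and $\tilde a=a\oplus a'$. Fix a countable dense $*$-closed set $A_0\subseteq A$. Passing to a subsequence, we may assume that $\sum_k\|av_k-v_ka'\|<\infty$ for $a\in A_0$. Choose a quasicentral approximate unit \cite{Arv} of finite rank operators $0\le e_l\le1$ on $H'$, with $e_{l+1}e_l=e_l$ and $\sum_l\|[e_l,a']\|<\infty$ for $a\in A_0$. Choose integers $M_l\ge\max(4,2^l\tr e_l^4)$. Let $s_1,s_2,\dots$ be the sequence whose $l$-th \emph{block} consists of $M_l$ copies of $e_l/\sqrt{M_l}$. Then $\sum_n\|s_n^2\|_2^2\le1$.

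(1) \emph{The iteration.} We choose $k_1<k_2<\cdots$ inductively. From now on $S_n,O_n,c_n$ denote the operators built from $s_n$ and $w_n=v_{k_n}$. Put
$$D_0=D,\quad D_n=S_n^{*-1}D_{n-1}S_n^{-1},\quad U_n=O_n\cdots O_1,\quad \hat D_n=U_n^*D_nU_n.$$
By Lemma~\ref{lem-step}, $\sgn\hat D_n-\sgn\hat D_{n-1}$ tends weakly to zero in the Hilbert--Schmidt class as $k_n\to\infty$. So for large $k_n$ we have
\begin{gather*}
\|(\hat D_n+i)^{-1}-(\hat D_{n-1}+i)^{-1}\|\le2^{-n},\\
\|\sgn\hat D_n-\sgn D\|_2^2\le\|\sgn\hat D_{n-1}-\sgn D\|_2^2+16\|s_n^2\|_2^2+2^{-n}.
\end{gather*}
Thus $(\hat D_n+i)^{-1}$ converges in norm to a compact $\hat R$, and $\|\sgn\hat D_n-\sgn D\|_2$ stays bounded.

(2) \emph{The $U_n$ converge strongly to an isometry $U$ with range $H$.} The $c_n$ commute, and their product over block $l$ is at most $\exp(-e_l^2/2)$. So $c_N\cdots c_{n+1}\to0$ strongly as $N\to\infty$. Consider the dense set of vectors $\xi$ that are orthogonal to $w_mH'$ for all $m$ beyond some $n$. Write $U_n\xi=\eta+h$ with $\eta\in H$ and $h\in H'$. Then
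$$U_N\xi=\eta+\sum_{n<m\le N}w_ms_mc_{m-1}\cdots c_{n+1}h+c_N\cdots c_{n+1}h.$$
The terms are orthogonal, so this converges to a vector of $H$. If moreover $\xi\in H$, then $U(U_n^*\xi)=\xi$. Hence the range is all of $H$.

(3) \emph{The limit extension.} The resolvents $(D_n+i)^{-1}$ converge in norm to $R=U\hat RU^*$, which is an operator on $H$. We have $R-R^*=-2iR^*R=-2iRR^*$, and $R(T+i)\xi=\xi$ for $\xi\in\dom T$. So $R$ has dense range in $H$, and $R=(D_\infty+i)^{-1}$ for a self-adjoint extension $D_\infty$ of $T$ on $H$. It has compact resolvent and is odd if $d=0$. The signs of the $\hat D_n$ converge strongly to that of $U^*D_\infty U$ on the complement of its finite-dimensional kernel. By the bound in (1),
$$U^*\chi(D_\infty)U\equiv\chi(D).$$

(4) \emph{Commutators.} Let $W_l$ be the product of the $O_n$ over block $l$. Then $W_l-1$ has finite rank. Let $a\in A_0$. Up to an error whose norm is summable in $n$,
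$$[O_n,\tilde a]=w_n[c_n,a']w_n^*+[c_n,a']+w_n[s_n,a']-[s_n,a']w_n^*.$$
Expand $[W_l,\tilde a]$ by the Leibniz rule, and put $\alpha_l=\|[e_l,a']\|$. The power series of $c_n$ gives $\|[c_n,a']\|\le\|[s_n^2,a']\|\le2\alpha_l/M_l$. So the first two terms contribute at most $4\alpha_l$.

The rotations $O_m$ with $m\ne n$ fix $w_nH'$. So the $M_l$ contributions of the third term have orthogonal ranges. Each has norm at most $\alpha_l/\sqrt{M_l}$, so their sum has norm at most $\alpha_l$. The fourth term is handled by taking adjoints. Hence $\sum_l\|[W_l,\tilde a]\|<\infty$, and $\tilde aU-U\tilde a$ is compact. By (3), $D_\infty$ is admissible.

(5) \emph{The class.} As in \cite{DE}, we use an asymptotic intertwiner. Let $W_l(r)$ be $W_l$ with $e_l$ replaced by $re_l$, where $0\le r\le1$. For $l\le t\le l+1$ put
$$U^{(t)}=\cdots W_{l+2}W_{l+1}W_l(l+1-t).$$
By the argument of (2), this is a norm continuous path of unitaries $H\oplus H'\to H$, and $U^{(1)}=U$. The estimates of (4) are uniform in $r$. So $\pi_t(a)=U^{(t)*}aU^{(t)}$ satisfies $\pi_t(a)\equiv\tilde a$, and $\pi_t(a)\to\tilde a$ in norm as $t\to\infty$. Therefore $(H\oplus H',\pi_t,\chi(D))$, $1\le t\le\infty$, is a homotopy from a module of class $[D_\infty]$ to the given one.
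\end{proof}

\section{Gluing of Naimark extensions}\label{s-glue}

\begin{Prop}\label{prop-glue}
Let $D_b$ be a Naimark extension, odd if $d=0$, such that $F_b=F_{D_b}$ commutes with $I$ modulo compacts. Then there is a Naimark extension $D$ with compact resolvent, odd if $d=0$, such that $[F_D,a]$ and $(F_D-F_b)j$ are compact for all $a\in A$ and $j\in I$.
\end{Prop}

We ignore gradings until the end of the proof. The pairs $(F_D,G_D)$ form a convex set: given $D_1,\dots,D_r$ and weights $t_j$, embed $H$ in the space of $\bigoplus D_j$ by $\xi\mapsto(\sqrt{t_j}\,\xi)_j$.

This set is also closed under weak limits of sequences, by Naimark's classical argument. Indeed, given $D_n$, let $\phi$ be a weak cluster point of the maps $f\mapsto Pf(D_n)|_H$ on $C[-\infty,\infty]$, and let $\Pi$ be its minimal dilation. With $r(x)=(x+i)^{-1}$, we have $\phi(fr)(T+i)\xi=\phi(f)\xi$ for all $f$ and $\xi\in\dom T$. So $\Pi(r)(T+i)\xi=\xi$. By minimality $\Pi(r)$ has dense range, and $\Pi(f)=f(D)$ for a Naimark extension $D$.

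\begin{Lem}\label{lem-dense}
Let $D_1,D_2$ be Naimark extensions with countable spectrum. There are Naimark extensions $D^k$ with countable spectrum such that $(F_{D^k},G_{D^k})\equiv(F_{D_2},G_{D_2})$ for all $k$, and $(F_{D^k},G_{D^k})\to(F_{D_1},G_{D_1})$ weakly.
\end{Lem}

\begin{proof}
Take a real $\lambda$ outside both spectra. View $K_j=(D_j-\lambda)^{-1}$ as operators on $H\oplus H_1'\oplus H_2'$. Their difference vanishes on $\Ima(T-\lambda)$. So it is a strong limit of finite rank self-adjoint operators $Z_k$ that also vanish there. Let $E_k=\Ima Z_k$, and let $\iota_k$ be an isometry of $E_k$ into an additional copy of $\ell^2$. Define
$$S_k\colon(H\oplus H_2')\oplus E_k\to H\oplus H_1'\oplus H_2'\oplus\ell^2,\qquad(\xi,\eta)\mapsto\xi+\eta+k^{-1}\iota_k\eta .$$
This map is injective with closed range. Put $K^k=S_k(K_2\oplus Z_k|_{E_k})S_k^*$. It is injective on $\Ima S_k$, and $K^k(T-\lambda)\xi=\xi$ for $\xi\in\dom T$. So $D^k=\lambda+(K^k)^{-1}$ is a Naimark extension on $\Ima S_k$.

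Identify $\Ima S_k$ with the source of $S_k$ by a unitary that fixes $H\oplus H_2'$. Then $S_k-1$ has finite rank. So $K^k\equiv K_2$, and $D^k$ has countable spectrum. Such operators have eigenbases, so Lemma~\ref{lem-hs} gives $\sgn(D^k-\lambda)\equiv\sgn(D_2-\lambda)$. This proves the congruences.

Finally $K^k\to K_1$ strongly and $H\perp\Ker K_1$. So $g(K^k)\xi\to g(K_1)\xi$ for $\xi\in H$, whenever $g$ is bounded and continuous away from $0$. This proves the convergence.
\end{proof}

Call a \emph{defect} any of the maps $D\mapsto G_D$, $[F_D,a]$ or $(F_D-X)a$, with $a\in A$ and $X$ bounded and fixed. Write $\|\cdot\|_e$ for the essential norm. The next proof uses the convexity device that produces quasicentral approximate units \cite{Arv}.

\begin{Lem}\label{lem-sat}
Let $\Lambda_1,\Lambda_2,\dots$ be defects. Suppose that for every $n$ there is a Naimark extension $D_n'$ with countable spectrum and $\|\Lambda_j(D_n')\|_e<2^{-n}$ for $j\le n$. Then some Naimark extension makes all the $\Lambda_j$ compact.
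\end{Lem}

\begin{proof}
Starting from $D_1=D_1'$, we construct $D_n$ with countable spectrum and $(F_{D_n},G_{D_n})\equiv(F_{D_n'},G_{D_n'})$. Given $D_n$, apply Lemma~\ref{lem-dense} to $D_n$ and $D_{n+1}'$. For $j\le n$ we can write
$$\Lambda_j(D^k)-\Lambda_j(D_n)=E_j+C_j^k,$$
with $C_j^k$ compact and $\|E_j\|<2^{1-n}$. Let $p_k$ be finite rank projections increasing to $1$. The bounded sequence $(C_j^k+p_kE_j)_{j\le n}$ tends weakly to zero in the Banach space $\cK(H)^n$. By Mazur's theorem, some convex combination has all components of norm less than $2^{-n}$. Let $D_{n+1}$ be the same convex combination of the $D^k$. Then $\|\Lambda_j(D_{n+1})-\Lambda_j(D_n)\|\le3\cdot2^{-n}$ for $j\le n$.

So each $\Lambda_j(D_n)$ converges in norm, and its limit is compact. A weak limit of a subsequence of $(F_{D_n},G_{D_n})$ gives the required extension.
\end{proof}

\begin{Lem}\label{lem-compactify}
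Let $D$ be self-adjoint on $H\oplus H'$. Suppose that $\dom T\subseteq\dom D$, that $D-T$ is bounded on $\dom T$, and that $P(1+D^2)^{-1}P$ is compact. Then there is a Naimark extension $D'$ with compact resolvent and $F_{D'}\equiv P\chi(D)|_H$.
\end{Lem}

\begin{proof}
Let $E_n=1_{[n,n+1)}(D)$ for $n\in\bbZ$. Each $E_nP$ is compact. Choose finite rank projections $p_{nk}$ increasing to $E_n$ with $\|(E_n-p_{nk})P\|\le2^{-|n|-k}$. The diagonal operator
$$D_1=\sum_n\Big((n+\tfrac12)E_n+\sgn(n+\tfrac12)\sum_{k\ge1}(E_n-p_{nk})\Big)$$
has compact resolvent, and $\sgn(D_1)P\equiv\chi(D)P$. Its domain contains $\dom T$, and $D_1-T$ extends to a bounded $V\colon H\to H\oplus H'$ with $PV$ self-adjoint. Put $D'=D_1-(VP+PV^*-PVP)$. It extends $T$, and $\chi(D')\equiv\chi(D_1)$ by \eqref{eq-int}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-glue}]
(1) Let $D_0$ be the double and $Q$ the projection onto its kernel. Then $(D_0+z)^{-1}\equiv Q/z$ for non-real $z$. Also $Q\equiv P_0\oplus0$, so $Q(1-P)Q\equiv Q/2$. For the Naimark extension $D_m=D_0+m(1-P)$, the resolvent identity gives
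$$(D_m+z)^{-1}\equiv(m/2+z)^{-1}Q.$$
So $D_m$ has countable spectrum, and $\|G_{D_m}\|_e\le4/m^2$. For $a\in\cA$, the commutator $W=[D_m,a\oplus a]=[D_0,a\oplus a]$ is bounded and $QWQ=0$. By \eqref{eq-int}, $[F_{D_m},a]$ is compact. Lemmas~\ref{lem-sat} and~\ref{lem-compactify} now give a Naimark extension $D_a$ with compact resolvent such that $F_a=F_{D_a}$ commutes with $A$ modulo compacts.

(2) Let $h=h^*\in\cI$, $c=\cos(\pi h/2)$ and $s=\sin(\pi h/2)$. Embed $H$ in the space of $D_a\oplus D_b$ by $\xi\mapsto(c\xi,s\xi)$. Since $c,s\in\cA$ and $s\in I$, Lemma~\ref{lem-compactify} applies. It gives a Naimark extension $D^h$ with compact resolvent and
$$F_{D^h}\equiv cF_ac+sF_bs\equiv c^2F_a+s^2F_b.$$
For $a\in A$, the operator $s^2[F_b,a]=[F_b,s^2a]-[F_b,s^2]a$ is compact. Hence, for $j\in I$,
$$\|[F_{D^h},a]\|_e\le2\|[s^2,a]\|,\qquad\|(F_{D^h}-F_b)j\|_e\le2\|c^2j\|.$$
Both bounds tend to zero when $h$ approximates, more and more closely, the terms of an approximate unit of $I$ that is quasicentral in $A$. Apply Lemma~\ref{lem-sat} to $G_D$ and to these defects, for $a$ and $j$ in countable dense sets. Then apply Lemma~\ref{lem-compactify}. This gives $D$ when $d=1$.

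(3) If $d=0$, let $\gamma$ be the grading of $H$, extended by the identity on $H'$. Replace $D$ by $D\oplus(-\gamma D\gamma)$, with $H$ embedded diagonally. This operator is odd for the grading $(\xi,\eta)\mapsto(\gamma\eta,\gamma\xi)$. The operator $F_D$ is replaced by its odd part, so the conclusions persist.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{s-proof}

By \eqref{eq-easy}, we have to realize any $x\in K^d(A)$ with $x|_I=[T_L]$.

Suppose first that $I=A$. Then $\cI$ contains an element close to $1$, and its image under $\rho$ is invertible, so $\cN$ is finite-dimensional. The idempotent $1-\sum x_{kj}x_{kj}^*$ is nilpotent, hence zero. Thus $1\in\cI_0$, the operator $T_L$ is self-adjoint, and we are done. From now on $I\ne A$.

Apply Proposition~\ref{prop-glue} to a Naimark extension of $T_L$. We get $D$ with compact resolvent such that $F_D$ commutes with $A$ modulo compacts and represents $x|_I$ over $I$. We may conjugate $D$ by unitaries of $H'$, and we may add direct summands with compact resolvent. Note that every self-adjoint $F_1$ with $F_1^2\equiv1$ is, modulo compacts, the bounded transform of such a summand. If $d=0$, these operators and the symmetries below are odd, and all other maps are even.

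(1) \emph{A representation on $H'$.} After adding a finite-dimensional summand, $\chi(D)\equiv F$ for a symmetry $F$. Let $F_0=PF|_H$, and consider the symmetry
$$\bar F=\begin{pmatrix}F_0&(1-F_0^2)^{1/2}\\(1-F_0^2)^{1/2}&-F_0\end{pmatrix}$$
on $H\oplus H$, the second copy having the opposite grading. It commutes with $\pi\oplus\pi$ modulo compacts. The map $\xi+F\eta\mapsto\xi+\bar F\eta$, for $\xi,\eta\in H$, is isometric. It intertwines $F$ and $\bar F$ on the invariant subspaces generated by $H$.

Add to both sides an infinite-dimensional degenerate unital module with operator $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The complements of the two subspaces then become isomorphic too. By transport of structure, $H'$ carries a unital representation $\pi'$ such that $F$ is a Fredholm module for $\tilde\pi=\pi\oplus\pi'$. After adding a further unital module, we may assume that its class is $x$.

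(2) \emph{Trivialization over $I$.} Since $(1-F_0^2)I$ consists of compact operators, the off-diagonal entries of $F$ have compact products with $\tilde\pi(I)$. So $x|_I=[F_0]+[F']$, where $F'$ is the compression of $F$ to $H'$. Hence $[F']=0$ in $K^d(I)$.

Let $E=\overline{\pi'(I)H'}$. On its essential subspace, a degenerate module over $I$ extends to a degenerate unital module over $A$. By (K2) we may therefore assume that the compression of $F'$ to $E$ is operator homotopic over $I$ to a symmetry $\epsilon$ commuting exactly with $\pi'(A)|_E$.

Consider the algebra of operators on $E$ that commute with $I$ modulo compacts, divided by those whose products with $I$ are compact. There the homotopy is a path of symmetries, so its endpoints are conjugate by a product of exponentials of skew-adjoint elements. By (K3), this product lifts to a unitary of $E$ commuting with $A$ modulo compacts. Conjugate $D$ by this unitary. On $H\oplus E\oplus(H'\ominus E)$ we then have
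$$F=(F_0\oplus\epsilon\oplus0)+Y,$$
where $Y=Y^*$ commutes with $\tilde\pi(A)$ modulo compacts and has compact products with $\tilde\pi(I)$.

(3) \emph{Change of representation.} The section of $A\to A/I$ can be taken unital. Apply Lemma~\ref{lem-stine} to $\pi'|_E$. The symmetry $\epsilon$ extends to a symmetry $\epsilon_\sigma$ of $E_\sigma$ commuting with $\pi_\sigma(A)$, and the grading extends as well. Add to $D$ a summand on $E_\sigma\ominus E$ whose sign is the restriction of $\epsilon_\sigma$. The bounded transform becomes, modulo compacts,
$$\hat F=(F_0\oplus\epsilon_\sigma\oplus0)+Y.$$
Let $\hat\pi=\pi\oplus\pi_\sigma\oplus\pi'|_{H'\ominus E}$. By Lemma~\ref{lem-stine}, $\hat\pi(a)Y\equiv\tilde\pi(a)Y$. So $\hat F$ commutes with $\hat\pi(A)$ modulo compacts.

Now $\hat\pi(I)$ vanishes on the complement of $H$, so the class $\hat x$ of this module restricts to $[F_0]=x|_I$. By (K1), $x-\hat x$ is the class of a unital module over $A/I$. Add this module as a last summand. The hypotheses of Theorem~\ref{thm-absorb} now hold, with class $x$, so $x\in\Cl(T)$. \qed

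\begin{Rems}\label{rem-sharp}
(1) Theorem~\ref{thm-main} fails for unbalanced cycles. Let $A=\bbC$, and let $D$ be an unbounded odd self-adjoint operator with compact resolvent. Let $T$ equal $D$ on $H^-$, and let it be a closed densely defined restriction of infinite codimension on $H^+$. Then $I=0$ and $\Lift(T)=\bbZ$. But every odd extension of $T$ is a restriction of $D$ on $H^+$, so its index is at most that of $D$.

(2) It also fails for non-unital algebras, even with equal deficiency indices. Let $A=\bbC\oplus C_0(0,\infty)$ and $T=T_1\oplus T_2$. Here $T_1$ is a unital cycle over $\bbC$ with infinite deficiency indices, and $T_2$ is the minimal operator $-i\,d/dx$ on $L^2(0,\infty)$. Then $J=C_0(0,\infty)$ is a direct summand, so $\Lift(T)\ne\emptyset$.

Suppose that $D$ were admissible. Then $\chi(D)$ would commute modulo compacts with the projection onto $L^2(0,\infty)$. By \eqref{eq-int}, it would also do so with $f-f(0)$ for $f\in C_c^\infty[0,\infty)$. So the generator $[T_2]$ of $K^1(C_0(0,\infty))$ would lift to $K^1(C_0[0,\infty))=0$, which is impossible.
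\end{Rems}

\part{Application to manifolds with boundary}

\section{Proof of Corollary \ref{cor-mfld}}

By G{\aa}rding's inequality and Rellich's lemma, $T$ is a symmetric cycle over $C(M)$. Interior regularity gives $C_0(M\smallsetminus\partial M)\subseteq J\subseteq I$.

Let $f\in C(M)$ with $f(p)\ne0$ for some $p\in\partial M$. Extend the operator elliptically to an open manifold containing $M$. Let $E(x,y)$ be the kernel of a parametrix, odd if $d=0$. Trivialize the bundle near $p$ and fix a vector $v\ne0$, of either parity if $d=0$. Consider $u_y=E(\cdot,y)v$ for $y\notin M$ tending to $p$. These sections are smooth on $M$ and uniformly bounded away from $p$, and the $T^*u_y$ are uniformly bounded.

The leading term of $E(\cdot,p)v$ at $p$ is a fundamental solution of the principal part with frozen coefficients. It is non-zero, an odd function, and homogeneous of degree $1-n$. As $n\ge2$, it is not square integrable near $p$ on any half-space. By Fatou's lemma, $\|u_y\|_{L^2(M)}\to\infty$.

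So the unit vectors $u_y/\|u_y\|$ are bounded in $\dom T^*$ and concentrate at $p$. Thus $f$ is not compact on $\dom T^*$, nor on either graded part. Since $1-P_0$ is compact on $\dom T^*$, the same is true on $\Ker T^*$. Hence $I=J=C_0(M\smallsetminus\partial M)$, and the cycle is balanced if $d=0$. The corollary follows from Theorem~\ref{thm-main} and the exact sequence of the pair $(M,\partial M)$. \qed

\end{document}
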